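# A short proof that the Grassmann graph $J_q(2D,D)$ is determined by its intersection numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrilyuk and Koolen proved that $J_q(2D,D)$ is determined by its intersection numbers once $D$ reaches a threshold between 6 and 9, depending on $q$. We give a much shorter proof, which works for every $D\ge 3$. Their construction of large cliques is replaced by one double count of a rounded triangle inequality.

## 1. Introduction

The Grassmann graph $J_q(n,D)$ has as vertices the $D$-subspaces of $\mathbb F_q^n$. Two are adjacent when they meet in dimension $D-1$. Write $[i]=(q^i-1)/(q-1)$. For $n=2D$ the graph is distance-regular of diameter $D$, with intersection numbers
$$b_i=q^{2i+1}[D-i]^2,\qquad c_i=[i]^2\qquad(0\le i\le D).\tag{1}$$
Equivalently, it has classical parameters $(D,q,q,[D+1]-1)$.

**Theorem.** *Let $q\ge2$ and $D\ge3$ be integers, and let $\Gamma$ be a distance-regular graph with intersection numbers (1). Then $q$ is a prime power and $\Gamma\cong J_q(2D,D)$.*

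The statement is false for $D=2$. For example, the block graph of every Steiner triple system on 15 points has the parameters of $J_2(4,2)$.

### Previous results

Metsch [10] characterized $J_q(n,D)$ by its intersection numbers for $D\ge3$ and $n\ge 2D+\max(2,6-q)$. Koolen, Lv and Gavrilyuk [8] added $J_2(2D+3,D)$. Van Dam and Koolen [4] showed that the characterization fails for $n=2D+1$.

For $n=2D$, the best previous result known to me is that of Gavrilyuk and Koolen [6, Theorems 1.1 and 1.2]. It is the Theorem above for $D\ge\chi(q)$, where
$$\chi(2)=9,\qquad \chi(3)=8,\qquad \chi(4)=\chi(5)=\chi(6)=7,\qquad \chi(q)=6\ \ (q\ge7).$$
The difficulty is to identify the local graphs of $\Gamma$. They import a triple intersection formula and the Terwilliger polynomial from [5], and use a multiplicity bound to determine the local spectrum. They then count triangles and quadrangles, apply interlacing, and construct large cliques through a chain of estimates. These estimates produce the threshold $\chi(q)$.

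Other ways of recognizing the local graph from its spectrum are due to Yang, Abiad and Koolen [13] (for $q=2$) and to Hayat, Koolen and Riaz [7] (for co-edge-regular graphs). Both need large $D$, as does the result of Liang, Tan and Koolen [9] for thin graphs.

### What is new

* Section 3 identifies the local graph by one double count. It needs no local eigenvalue multiplicities, interlacing or clique construction. The only size condition is $[D-1]>q$.
* The two inputs to this count are a congruence and an eigenvalue restriction. Both appear in [6], and the second goes back to Terwilliger (see [5]). Section 2 proves both from one quadratic interpolation, without Terwilliger algebra theory.
* The proof also covers $3\le D<\chi(q)$. To my knowledge these cases were open.

No result of [5] or [6] is assumed.

### Quoted results

We use three classical results, all of which are also used in [6]. The *$a\times b$ grid* is the line graph of $K_{a,b}$. The *$q$-clique extension* of a graph replaces each vertex by a $q$-clique and each edge by a complete join. Put
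$$t_i=q^{-i}[i]=\frac{1-q^{-i}}{q-1}.$$

**Fact 1** (standard eigenvalue data; [1, §8.4 and Theorem 9.3.3]). Let $\Gamma$ be as in the Theorem, with vertex set $V$ and distance $\partial$. Its primitive idempotents $E_0=J/|V|,E_1,\dots,E_D$ can be ordered so that $(E_j)_{yw}$ is a polynomial of degree $j$ in $t_{\partial(y,w)}$. The idempotent $E_1$ has rank $m=[2D]-1$ and belongs to the eigenvalue $\theta=q^2[D-1]^2-1$.

These formulas follow from the array (1) alone and do not require $q$ to be a prime power.

**Fact 2** (Shrikhande [12]). For $r\ne4$, a strongly regular graph with parameters $(r^2,2(r-1),r-2,2)$ is the $r\times r$ grid.

**Fact 3** (Numata, Cohen, Cooperstein; [1, Theorem 9.3.8], see also [3, 11]). Let $G$ be a finite connected graph such that

1. the common neighbours of any two vertices at distance 2 induce an $a\times b$ grid with $a,b\ge2$, and
2. the common neighbours of any three distinct, pairwise nonadjacent vertices are pairwise nonadjacent.

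Then $G$ is a complete graph, a Grassmann graph over a finite field, a Johnson graph, or a quotient of a Johnson graph $J(2e,e)$. The quotient identifies each $e$-set with the image of its complement under the identity or under an involution with at least 10 fixed points.

### Notation

Let $\Gamma$ be as in the Theorem, with adjacency matrix $A$. Put
$$s=[D-1],\qquad r=[D]=qs+1,\qquad \ell=q^2s=q(r-1).$$
Then $\gcd(q,s)=1$, and $s>q$ because $D\ge3$.

Fix a vertex $x$. Let $\Gamma_i(x)$ be the sphere of radius $i$ about $x$, and $k_i$ its size. From (1),
$$k:=k_1=qr^2,\qquad k_2=\frac{q^4r^2s^2}{(q+1)^2},\qquad k_D=q^{D^2},\qquad a_1+1=k-b_1=2\ell+q.$$
Also $m=r((q-1)r+2)-1=k-q^2s^2$, so $k-\theta=m+1$.

Let $\Delta$ be the *local graph*, induced on $\Gamma_1(x)$. For $y\in\Delta$, let $N[y]$ consist of $y$ and its neighbours in $\Delta$, so that $|N[y]|=2\ell+q$. Let $B$ be the adjacency matrix of $\Delta$ **plus the identity**. For $y,z\in\Delta$ put
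$$h(y,z)=|N[y]\setminus N[z]|,\qquad d(y,z)=h(y,z)+q(1-B_{yz}).$$
Since $h(y,z)=\frac12|N[y]\mathbin\triangle N[z]|$, the function $h$ is symmetric and satisfies the triangle inequality.

## 2. Two properties of the local graph

The matrix $U=(|V|/m)E_1$ has entries $1$ on the diagonal and $\theta/k$ on edges. By Fact 1, the matrix $T=(t_{\partial(y,w)})_{y,w\in V}$ is a combination of $J$ and $U$. As $t_0=0$ and $t_1=1/q$,
$$T=\tau(J-U),\qquad\text{where }\tau=\frac{r^2}{m+1}.$$

Let $v$ be a real vector supported on $\Delta$ whose entries sum to zero. Define
$$f=-q^2Tv=q^2\tau\,Uv,$$
so that $Af=\theta f$. Let $f_i$ be the restriction of $f$ to $\Gamma_i(x)$, and put $C=B+qI$. The principal submatrix of $-q^2T$ on $\Delta$ is $C-(q+1)J$, and $t_D-t_{D-1}=q^{-D}$. Hence
$$f_0=0,\qquad f_1=Cv,\qquad f_D(w)=q^{2-D}\sum_{y\in\Delta:\ \partial(y,w)=D-1}v_y.\tag{2}$$

**Lemma 1.** *For $1\le i\le D$,*
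$$\|f_i\|^2=\frac{k_i}{q^{2i}}\left(\frac{q[i]^2}{r^2}\,\|Cv\|^2-\frac{[i][i-1]}{s^2}\,\langle Bv,Cv\rangle\right).$$

*Proof.* Let $F=f\circ f$ be the entrywise square of $f$. We first recall why $E_jF=0$ for $j\ge3$, a standard observation going back to [2]. In the positive semidefinite order, $0\preceq ff^{\top}\preceq\|f\|^2E_1$. The Schur product theorem gives $FF^{\top}\preceq\|f\|^4E_1\circ E_1$. By Fact 1, $E_1\circ E_1$ is a combination of $E_0,E_1,E_2$, and the claim follows.

The $x$-columns of $E_0,\dots,E_D$ form an orthogonal basis of the space of functions that are constant on each sphere about $x$. Averaging over the spheres is the orthogonal projection onto this space. The projection of $F$ involves only the first three of these columns. So the mean of $F$ on $\Gamma_i(x)$ is a polynomial of degree at most two in $t_i$. As $F(x)=0$, it has no constant term:
$$\|f_i\|^2/k_i=\alpha_1t_i+\alpha_2t_i^2.\tag{3}$$

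We find the coefficients from the first sphere and from the whole graph. Taking $i=1$ in (3) gives
$$k\alpha_1+r^2\alpha_2=q\|Cv\|^2.$$
Since $UJ=0$ and $U^2=(|V|/m)U$, the means over $w\in V$ of $T_{xw}$, $T_{xw}^2$ and $F(w)$ are, respectively,
$$\tau,\qquad \tau^2\Big(1+\frac1m\Big)=\frac{\tau r^2}{m},\qquad \frac{q^2\tau}{m}\langle v,f\rangle=\frac{q^2\tau}{m}\langle v,Cv\rangle.$$
Averaging (3) with weights $k_i/|V|$ therefore gives
$$m\alpha_1+r^2\alpha_2=q^2\langle v,Cv\rangle.$$
As $k-m=q^2s^2$, the solution is
$$\alpha_1=\frac{\langle Bv,Cv\rangle}{qs^2},\qquad \alpha_2=\frac{q\|Cv\|^2}{r^2}-q\alpha_1.$$
Substitute in (3) and use $qt_i-1=t_{i-1}$. ∎

We apply Lemma 1 with $i=D$ and with $i=2$.

**Lemma 2.** *For all $y,z\in\Delta$, the integer $d(y,z)$ is divisible by $s$.*

*Proof.* Let $H_y=\Gamma_D(x)\cap\Gamma_{D-1}(y)$. By distance-regularity, $|H_y|=|H_z|$. Take $v=e_y-e_z$, a difference of standard basis vectors. By (2),
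$$\|f_D\|^2=2q^{4-2D}|H_y\setminus H_z|.$$
Since $qsC-rB=\ell I-B$, Lemma 1 gives
$$\|f_D\|^2=q^{D^2-2D}s^{-1}\langle(\ell I-B)v,Cv\rangle.$$
Now $\|Bv\|^2=2h(y,z)$ and $\langle v,Bv\rangle=2(1-B_{yz})$. So $\langle Bv,Cv\rangle=2d(y,z)$, and $\langle v,Cv\rangle$ is an even integer. Comparing the two formulas,
$$s\,|H_y\setminus H_z|=q^{D^2-4}\Big(\ell\cdot\tfrac12\langle v,Cv\rangle-d(y,z)\Big).$$
The result follows because $s\mid\ell$ and $\gcd(q,s)=1$. ∎

**Lemma 3.** *Every eigenvalue $\beta$ of $B$ on $\mathbf 1^\perp$ lies in $[-q,0]\cup\{\ell\}$.*

*Proof.* Take $v\perp\mathbf 1$ with $\|v\|=1$ and $Bv=\beta v$. The vector $Av$ equals $(\beta-1)v$ on $\Delta$ and vanishes outside $\Delta\cup\Gamma_2(x)$. Let $g$ be its restriction to $\Gamma_2(x)$. Abbreviate
$$\gamma=\beta+q,\qquad\delta=\ell-\beta,\qquad\eta=q^2s^2-\beta,\qquad p=q(q+1).$$
The principal submatrix of $A^2$ on $\Delta$ is $kI+a_1(B-I)+c_2(J-B)$. This, the equation $Af=\theta f$, and Lemma 1 give, in turn,
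$$\begin{aligned}
\|g\|^2&=k+a_1(\beta-1)-c_2\beta-(\beta-1)^2=p\eta-\delta^2,\\
\langle f_2,g\rangle&=\theta\gamma-(\beta-1)\gamma=\gamma\eta,\\
p\|f_2\|^2&=\gamma\,(pqs^2\gamma-qr^2\beta)=\gamma(\gamma\eta+\delta^2).
\end{aligned}$$
(In the first line both expressions expand to $q^3s^2+(2\ell-p)\beta-\beta^2$. In the third, both brackets expand to $pq^2s^2+(q^2s^2-2\ell-q)\beta$.)

By the Cauchy–Schwarz inequality,
$$\begin{aligned}
0\le p\big(\|f_2\|^2\|g\|^2-\langle f_2,g\rangle^2\big)
&=\gamma\delta^2\big((p-\gamma)\eta-\delta^2\big)\\
&=\gamma\delta^2\big((q^2-\beta)(q^2s^2-\beta)-(q^2s-\beta)^2\big)\\
&=-q^2(s-1)^2\,\beta(\beta+q)(\ell-\beta)^2.
\end{aligned}$$
Since $s>1$, the lemma follows. ∎

## 3. The double count

**Proposition 4.** *$\Delta$ is the $q$-clique extension of the $r\times r$ grid.*

*Proof.* Call $y$ and $z$ *twins* if $N[y]=N[z]$. We show that the symmetric matrix
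$$X=\frac1\ell\big(B^2-(\ell-q)B-2qJ\big)$$
is the $0/1$ matrix of this equivalence relation. Since $(B^2)_{yz}=2\ell+q-h(y,z)$, its entries are
$$X_{yz}=2-B_{yz}-\frac{d(y,z)}{\ell}.\tag{4}$$
In particular $X_{yy}=1$, and
$$\begin{aligned}
h(y,z)&=\ell(1-X_{yz})&&\text{if }B_{yz}=1,\\
|N[y]\cap N[z]|&=2q+\ell X_{yz}&&\text{if }B_{yz}=0.
\end{aligned}\tag{5}$$

**Step 1: rounding.** An *induced path* is an ordered triple $(y,w,z)$ in $\Delta$ with $y\sim w\sim z$ and $B_{yz}=0$. For such a triple, the triangle inequality for $h$ says that
$$d(y,z)-d(y,w)-d(w,z)\le q.$$
By Lemma 2 the left side is a multiple of $s$. As $s>q$, it is at most $0$. By (4), this means
$$X_{yw}+X_{wz}-X_{yz}\le0\qquad\text{for every induced path }(y,w,z).\tag{6}$$

**Step 2: three nonnegative numbers.** Since $qk=(\ell+q)^2$, every row sum of $X$ is
$$\frac{(2\ell+q)(\ell+2q)-2(\ell+q)^2}{\ell}=q.$$
On a $\beta$-eigenvector of $B$ in $\mathbf 1^\perp$, the matrices $X$ and $qI-X$ act as
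$$\frac{\beta(\beta+q-\ell)}{\ell}\qquad\text{and}\qquad\frac{(\beta+q)(\ell-\beta)}{\ell}.$$
Both numbers are nonnegative if $-q\le\beta\le0$, and the second is zero if $\beta=\ell$. Also $(qI-X)\mathbf 1=0$. By Lemma 3, the matrices $X(qI-X)$ and $-B(qI-X)$ are therefore positive semidefinite.

The sum of all entries of $X$ is $qk=q\operatorname{tr}X=q\operatorname{tr}B$. So, with sums over ordered pairs, the following numbers are nonnegative:
$$\begin{aligned}
P&=\operatorname{tr}\big(X(qI-X)\big)=\sum_{y,z}X_{yz}(1-X_{yz}),\\
Q&=-\operatorname{tr}\big(B(qI-X)\big)=-\sum_{B_{yz}=0}X_{yz},\\
R&=\sum_{B_{yz}=0}X_{yz}^2 .
\end{aligned}$$
Adding them gives $P+Q+R=\sum_{B_{yz}=1}X_{yz}(1-X_{yz})$.

**Step 3: summing.** Sum (6) over all induced paths. By (5), an ordered edge $(y,w)$ begins exactly $\ell(1-X_{yw})$ induced paths. A pair $(y,z)$ with $B_{yz}=0$ is the pair of ends of exactly $2q+\ell X_{yz}$ induced paths. Reversing paths shows that the first two terms of (6) have the same sum. Hence
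$$\begin{aligned}
0&\ge2\ell\sum_{B_{yw}=1}X_{yw}(1-X_{yw})-\sum_{B_{yz}=0}X_{yz}(2q+\ell X_{yz})\\
&=2\ell(P+Q+R)+2qQ-\ell R\\
&=2\ell P+2(\ell+q)Q+\ell R.
\end{aligned}$$
(The diagonal terms of the first sum are zero.) It follows that $P=Q=R=0$, and that equality always holds in (6).

**Step 4: the equality case.** From $R=0$ we get $X_{yz}=0$ whenever $B_{yz}=0$. Equality in (6) then gives $X_{wz}=-X_{yw}$ on every induced path. From $P=0$ and semidefiniteness we get $X^2=qX$. So whenever $B_{yz}=0$,
$$0=(X^2)_{yz}=-\sum_{w:\ y\sim w\sim z}X_{yw}^2 .$$
Thus $X_{yw}=0$ for every edge $(y,w)$ that begins an induced path, that is, for every edge whose ends are not twins. For twins, $X_{yw}=1$ by (4). So $X$ is the matrix of the twin relation.

The row sums of $X$ are $q$, so every twin class has $q$ elements. Hence $\Delta$ is the $q$-clique extension of a graph $\Delta'$ with $r^2$ vertices and valency $2\ell/q=2(r-1)$. By (5), $|N[y]\cap N[z]|$ equals $\ell+q=qr$ for adjacent non-twins, and $2q$ when $B_{yz}=0$. So $\Delta'$ is strongly regular with parameters $(r^2,2(r-1),r-2,2)$. Since $r\ge7$, Fact 2 shows that it is the $r\times r$ grid. ∎

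## 4. Proof of the Theorem

This last deduction is the same as in [6]. Since $x$ was arbitrary, Proposition 4 describes every local graph of $\Gamma$. We check the hypotheses of Fact 3.

Let $\partial(y,z)=2$, and let $M$ be the graph induced on the $(q+1)^2$ common neighbours of $y$ and $z$. For $u\in M$, the neighbours of $u$ in $M$ are the common neighbours of $y$ and $z$ in the local graph at $u$. They form two disjoint $q$-cliques with no edges between them. So $u$ lies in exactly two maximal cliques of $M$. These have size $q+1$ and meet only in $u$.

Hence $M$ is the line graph of a simple graph $L$, whose vertices are the maximal cliques of $M$ and whose edges are the vertices of $M$. The graph $L$ is $(q+1)$-regular with $(q+1)^2$ edges, so it has $2(q+1)$ vertices. It has no triangle, since that would give a triangle of $M$ contained in no maximal clique. The neighbourhoods of two adjacent vertices therefore partition $L$ into two independent sets, and $L=K_{q+1,q+1}$. So $M$ is a $(q+1)\times(q+1)$ grid, and hypothesis 1 holds.

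Suppose that adjacent vertices $u,w$ were common neighbours of three distinct, pairwise nonadjacent vertices. Then $w$ would have three pairwise nonadjacent neighbours in the local graph at $u$. This is impossible, because every neighbourhood in a clique extension of a grid is a union of two cliques. So hypothesis 2 holds.

The graph $\Gamma$ is not complete. In the Johnson graphs, and in those quotients in Fact 3 that have diameter at least 3, two vertices at distance 2 have four common neighbours. In $\Gamma$ they have $(q+1)^2\ge9$. So $\Gamma\cong J_{q'}(n,e)$ for a prime power $q'$, and by duality we may take $n\ge2e$.

Comparing $c_2$ gives $q'=q$, and comparing diameters gives $e=D$. Comparing valencies gives $q[D][n-D]=q[D]^2$, so $n=2D$. ∎
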